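\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\UU}{\mathbf U}
\newcommand{\GG}{\mathbf G}
\newcommand{\FF}{\mathbf F}
\newcommand{\NN}{\mathbf N}
\newcommand{\XX}{\mathbf X}
\newcommand{\SSS}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\RR}{\mathcal R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_\om}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}

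\begin{document}

\title{Homogenization of the compressible Navier--Stokes equations in arbitrarily perforated domains up to the critical size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional compressible Navier--Stokes equations, with adiabatic exponent $\gamma>3$ and fixed Mach number, in a sequence of perforated domains. We assume nothing about the shape, number, separation or connectedness of the holes. Our only hypothesis on them is that the ``strange term'' $\nu$ which they produce for the Dirichlet Laplacian is a locally finite measure. This includes holes of critical size. We prove that the densities of finite energy weak solutions converge strongly, and that the limit solves the same system with an additional force $\GG\nu$, where $\GG$ is square integrable with respect to $\nu$. When the problem without holes has a smooth solution, we show that this force has the size predicted by Brinkman's law. The proof uses no restriction or Bogovskii operator on the perforated domain. It relies on test functions carried by the straight lines that avoid the holes.
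\end{abstract}

\tableofcontents

\section{Introduction}

We study the no-slip problem for a viscous compressible fluid in a varying open set:
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_t\vr+\dive(\vr\uu)&=0 &&\text{in }(0,T)\times\Omega_\e,\\
\partial_t(\vr\uu)+\dive(\vr\uu\otimes\uu)+\nabla\vr^\gamma&=\dive\SSS(\nabla\uu)+\vr\ff&&\text{in }(0,T)\times\Omega_\e,\\
\uu&=0&&\text{on }(0,T)\times\partial\Omega_\e .
\end{aligned}\right.
\end{equation}
Here $\ff\in L^\infty((0,T)\times\R^3;\R^3)$, and
$$
\SSS(\nabla\uu)=\mu\Big(\nabla\uu+\nabla\uu^{\rm T}-\frac23\dive\uu\,\I\Big)+\mu_b\dive\uu\,\I,\qquad\mu>0,\quad\mu_b\ge0 .
$$
The set $\Omega\subset\R^3$ is bounded and open, $\Omega_\e$ is \emph{any} open subset of $\Omega$, and $K_\e:=\Omega\setminus\Omega_\e$ is the set of \emph{holes}. The parameter $\e$ tends to zero along a sequence. Throughout the paper $\gamma>3$.

For the Laplace equation, the limits of such problems are known for all sequences $\Omega_\e$, and they are described by a measure $\nu$. Our goal is to pass to the limit in \eqref{NS} whenever this measure is locally finite.

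\subsection{Some notations}

Functions defined on an open set are extended by zero. We write $L^pX$ for $L^p(0,T;X)$. For a ball or cube $B$, $kB$ is its concentric dilate. The capacity of a compact set $E$ is
$$
\capa(E):=\inf\Big\{\int_{\R^3}|\nabla z|^2:\ z\in C_c^\infty(\R^3),\ z\ge1\text{ on }E\Big\}.
$$
For $\om\in S^2$, $\pi_\om$ is the orthogonal projection onto the plane $\om^\perp$, and $\av{\,\cdot\,}$ is the mean value over $\om\in S^2$. We put $\RR:=\nabla^2\Delta^{-1}$ on $\R^3$. Thus $\RR h$ is a symmetric matrix with trace $h$.

For a matrix $\mathbb M$ and a symmetric matrix field $A$ we set $(\mathbb M\nabla A)_k:=\sum_{i,j}\mathbb M_{ij}\partial_jA_{ik}$, so that
$$
\mathbb M:\nabla(A\vp)=(\mathbb M\nabla A)\cdot\vp+A\mathbb M:\nabla\vp .
$$

Given $(\vr,\uu)$ and initial data $(\vr_0,\mm_0)$, define
\begin{align*}
\mathcal M(\vp)&:=\int_0^T\!\!\int\Big(\vr\uu\cdot\partial_t\vp+\big(\vr\uu\otimes\uu+\vr^\gamma\I-\SSS(\nabla\uu)\big):\nabla\vp+\vr\ff\cdot\vp\Big)+\int\mm_0\cdot\vp(0),\\
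E(\tau)&:=\int\Big(\frac12\vr|\uu|^2+\frac{\vr^\gamma}{\gamma-1}\Big)(\tau),\qquad
E_0:=\int\Big(\frac{|\mm_0|^2}{2\vr_0}+\frac{\vr_0^\gamma}{\gamma-1}\Big).
\end{align*}

\begin{defi}\label{def:weak}
Let $D\subset\R^3$ be bounded and open. A \emph{finite energy weak solution} in $D$ is a pair with $0\le\vr\in C_{\rm weak}([0,T];L^\gamma(D))$ and $\uu\in L^2H^1_0(D)$ such that:
\begin{itemize}
\item the continuity equation holds in $\mathcal D'((0,T)\times\R^3)$, and $\vr(0)=\vr_0$;
\item $\mathcal M(\vp)=0$ for all $\vp\in C_c^\infty([0,T)\times D;\R^3)$;
\item $E(\tau)+\int_0^\tau\!\int\SSS(\nabla\uu):\nabla\uu\le E_0+\int_0^\tau\!\int\vr\ff\cdot\uu$ for a.e. $\tau\in(0,T)$.
\end{itemize}
\end{defi}

\subsection{Known results}

We first recall the compactness theorem of Dal Maso and Mosco \cite{DM}; see also Cioranescu and Murat \cite{CM}. Every sequence $\Omega_\e$ has a subsequence for which there is a Borel measure $\nu$ on $\Omega$, with values in $[0,\infty]$ and vanishing on sets of zero capacity, with the following two properties. Sobolev functions are identified with their quasi-continuous representatives.
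\begin{itemize}
\item[($\Gamma1$)] If $z_\e\in H_0^1(\Omega_\e)$ and $z_\e\rightharpoonup z$ in $H_0^1(\Omega)$, then $\liminf\int|\nabla(z_\e-z)|^2\ge\int z^2\dd\nu$.
\item[($\Gamma2$)] If $z\in H_0^1(\Omega)\cap L^2(\nu)$, there are $z_\e\in H_0^1(\Omega_\e)$ with $z_\e\rightharpoonup z$ and $\int|\nabla(z_\e-z)|^2\to\int z^2\dd\nu$.
\end{itemize}
We then call $\nu$ the \emph{strange term} of the sequence, and write $\|\vv\|_\nu^2:=\int_0^T\!\int_\Omega|\vv|^2\dd\nu\dd t$.

The other results that we quote are collected in the next remark.

\begin{remark}\label{rem:known}
\begin{itemize}
\item[{\rm({\bf i})}.] Finite energy weak solutions exist in every bounded open set $D$ \cite{FNP02}. Every such solution satisfies $\vr\in L^{\gamma+\theta}_{\rm loc}((0,T)\times D)$ for all $\theta<1/3$ \cite[Chapter 5]{Fbook}.

\item[{\rm({\bf ii})}.] Let $\vr\in L^\infty L^\gamma$ and $\uu\in L^2H^1$ have bounded support and solve the continuity equation in $\R^3$. Then $\vr\in C([0,T];L^q)$ for $q<\gamma$, and
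$$
\partial_tb(\vr)+\dive(b(\vr)\uu)=(b(\vr)-\vr b'(\vr))\dive\uu .
$$
This holds for $b(\vr)=\vr^\theta$ with $0<\theta<1$, for $b(\vr)=\vr\log\vr$, and for $b\in C^1$ constant near infinity \cite{DL,Lions}.

\item[{\rm({\bf iii})}.] If $g_n\rightharpoonup g$ in $L^{12}(\R^3)$ and $\vv_n\rightharpoonup\vv$ in $L^{3/2}(\R^3)$, then $(\RR g_n)\vv_n-g_n\nabla\Delta^{-1}\dive\vv_n$ converges weakly in $L^{4/3}$ to the same expression in $g,\vv$ \cite{FNP01}.

\item[{\rm({\bf iv})}.] The Fefferman--Phong inequality \cite{Fef,CF} states that, for $V\ge0$, $1<q\le3/2$ and $z\in H^1(\R^3)$,
$$
\int V|z|^2\le C_q\Big(\sup_{x,\,s>0}s^{2-3/q}\|V\|_{L^q(B(x,s))}\Big)\int|\nabla z|^2 .
$$
\end{itemize}
\end{remark}

\subsection{Main results}

Let $(\vr_\e,\uu_\e)$ be finite energy weak solutions in $\Omega_\e$ whose data satisfy
\begin{equation}\label{data}
\vr_{0,\e}\to\vr_0\ \text{in }L^\gamma(\Omega),\quad
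\mm_{0,\e}\rightharpoonup\mm_0\ \text{in }L^{3/2}(\Omega),\quad
\int\frac{|\mm_{0,\e}|^2}{\vr_{0,\e}}\to\int\frac{|\mm_0|^2}{\vr_0}<\infty .
\end{equation}

\begin{theorem}\label{thm1}
Let $\gamma>3$. Assume \eqref{data}, and assume that the strange term $\nu$ of the sequence $\Omega_\e$ is finite on compact subsets of $\Omega$. Then, along a subsequence,
$$
\vr_\e\to\vr\ \text{ strongly in }L^q((0,T)\times\Omega)\text{ for }q<\gamma,\qquad
\uu_\e\rightharpoonup\uu\ \text{ in }L^2H_0^1(\Omega).
$$
The limit satisfies the continuity equation with $\vr(0)=\vr_0$. There is a vector field $\GG$ with $\|\GG\|_\nu<\infty$ such that
\begin{equation}\label{limit}
\partial_t(\vr\uu)+\dive(\vr\uu\otimes\uu)+\nabla\vr^\gamma+\GG\nu=\dive\SSS(\nabla\uu)+\vr\ff ,
\end{equation}
in the sense that $\mathcal M(\vp)=\int_0^T\!\int\GG\cdot\vp\dd\nu\dd t$ for all $\vp\in C_c^\infty([0,T)\times\Omega;\R^3)$. Moreover, for a.e. $\tau\in(0,T)$,
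\begin{equation}\label{energy}
E(\tau)+\int_0^\tau\!\!\int\SSS(\nabla\uu):\nabla\uu+c\int_0^\tau\!\!\int\big(|\uu|^2+|\GG|^2\big)\dd\nu\dd t\le E_0+\int_0^\tau\!\!\int\vr\ff\cdot\uu ,
\end{equation}
where $c>0$ depends only on $\mu$ and $\mu_b$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[{\rm({\bf i})}.] By {\rm($\Gamma1$)--($\Gamma2$)}, the hypothesis on $\nu$ holds if and only if every function in $C_c^\infty(\Omega)$ is a weak $H^1$ limit of functions in $H^1_0(\Omega_\e)$. The sets $\Omega_\e$ may be disconnected, or contain nearly closed cavities. A uniformly bounded inverse of the divergence on $\Omega_\e$ therefore need not exist.

\item[{\rm({\bf ii})}.] The theorem shows that the holes cause no persistent oscillations of the density and do not change the pressure law. Their whole effect is a force carried by $\nu$. If $\nu=0$, the limit is a finite energy weak solution in $\Omega$.

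\item[{\rm({\bf iii})}.] We do not express $\GG$ as a function of $\uu$, and we do not claim that such a formula exists for general holes. The case $\gamma\le3$ is not covered.
\end{itemize}
\end{remark}

The next result shows that the force in \eqref{limit} cannot be omitted, and that it has the same size as a Brinkman term.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $\Omega$ be smooth. Suppose that \eqref{NS}, posed in $\Omega$ with data $(\vr_0,\mm_0)$, has a solution $(\tilde\vr,\UU)\in C^2([0,T]\times\overline\Omega)$ with $\tilde\vr>0$ and $\|\UU\|_\nu<\infty$. Then every limit $(\vr,\uu,\GG)$ satisfies
\begin{equation}\label{upper}
\operatorname*{ess\,sup}_{(0,T)}\int_\Omega\big(\vr|\uu-\UU|^2+|\vr-\tilde\vr|^2\big)+\int_0^T\!\!\int_\Omega|\nabla(\uu-\UU)|^2+\|\uu\|_\nu^2+\|\GG\|_\nu^2\le C\|\UU\|_\nu^2,
\end{equation}
and $\GG=0$ if and only if $\|\UU\|_\nu=0$. If in addition $H_0^1(\Omega)$ embeds in $L^2(\nu)$, for instance if $\nu$ has a bounded density, then
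\begin{equation}\label{twosided}
C^{-1}\|\UU\|_\nu\le\|\GG\|_\nu\le C\|\UU\|_\nu .
\end{equation}
\end{theorem}

\subsection{Motivation and background}

Consider holes of diameter $\e^\alpha$ on a lattice of mesh $\e$. For incompressible flows, Allaire \cite{All} obtained Darcy's law for $\alpha<3$, Brinkman's law for $\alpha=3$, and unchanged equations for $\alpha>3$.

For compressible flows the picture is much less complete. Masmoudi \cite{Mas} treated $\alpha=1$, and Lu \cite{Lu26} recently treated steady flows with $1<\alpha<3/2$. Tiny holes were studied for steady flows in \cite{FL,DFL}, and for unsteady flows by Lu and Schwarzacher \cite{LS} when $\gamma>6$. Oschmann and Pokorn\'y \cite{OP} improved the latter result to
$$
\gamma>3,\qquad\alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.
$$
Random tiny holes appear in \cite{BO23}. For more general domains, stability of weak solutions was proved in \cite{FNP02} when every compact subset of the limit domain is eventually free of holes. Under Mosco convergence it was proved in \cite{BFO}, together with a low Mach number limit.

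At the critical size $\alpha=3$, Bella and Oschmann \cite{BO22} derived Brinkman's law, again with a vanishing Mach number, so that the limit density is constant. At fixed Mach number the critical case is listed as open in \cite{Lu26}, even for periodic holes.

The usual tool for the pressure is a restriction or Bogovskii operator on $\Omega_\e$. Lu \cite{Lu15} constructed these operators in $W^{1,p}$, $3/2<p<3$, from uniform Stokes estimates near one small hole. His bound on their norm is $C(1+\e^{((3-p)\alpha-3)/p})$. For $\alpha=3$ it is uniform only if $p\le2$, whereas the compactness method of Lions \cite{Lions} and Feireisl \cite{Fbook} needs larger exponents. The present work starts from this difficulty. We avoid these operators in three steps.

First, a vector field parallel to $\om$ and constant along $\om$ is divergence free. We make it vanish on the lines that pass close to the holes, and then average over $\om$. This gives a divergence free matrix $A$ which vanishes on the holes and whose gradient is controlled by capacity.

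Second, we let such fields increase along the lines. Since the pressure is nonnegative, this controls the pressure near the holes, with a weight $a$ that measures the proportion of unobstructed directions. The pressure in closed cavities is never estimated, and is never needed.

Third, a commutator estimate reduces all errors in Lions' argument to this weighted bound.

Several ingredients have precedents. Divergence free matrix cut-offs for separated holes occur in \cite{All,Bra,NO,OP}. Lemma \ref{lem:av} is a form of the classical half-derivative gain for the X-ray transform, and its proof is the $L^2$ averaging argument of \cite{GLPS}. Averaging the Riesz energy of projections is a standard device in projection theorems \cite{Mat}. Pressure estimates with singular weights were used for steady flows in \cite{FGS}.

\medskip

Section \ref{sec:app} lists some geometries to which the results apply. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, and Section \ref{sec:cover} justifies the examples. Constants $C$ do not depend on $\e$, and $C_*$ denotes absolute constants.

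\section{Applications in homogenization problems}\label{sec:app}

\subsection{A covering criterion}

The hypothesis of Theorem \ref{thm1} can be checked without any separation of the holes.

\begin{proposition}\label{prop:cover}
Suppose that each $K_\e$ is covered by finitely many compact sets $K_{\e,i}$, with
$$
\max_i\operatorname{diam}K_{\e,i}\to0,\qquad\sup_\e\sum_i\capa(K_{\e,i})<\infty .
$$
Pick $x_{\e,i}\in K_{\e,i}$. Then any strange term $\nu$ of the sequence satisfies
$$
\int z^2\dd\nu\le C_*\limsup_{\e\to0}\sum_i z(x_{\e,i})^2\capa(K_{\e,i})\qquad\text{for all }z\in C_c^\infty(\Omega).
$$
In particular $\nu$ is finite, and Theorem \ref{thm1} applies.
\end{proposition}

\subsection{Perforated domains}

\emph{Holes of size $\e^\alpha$.} Take at most $C\e^{-3}$ compact holes of diameter at most $\e^\alpha$, with arbitrary shapes and positions. If $\alpha>3$, then $\nu=0$. If $\alpha=3$, Theorem \ref{thm1} applies. For periodic balls of radius $\e^3$, $\nu$ is a positive multiple of Lebesgue measure \cite{CM}, so \eqref{twosided} holds in the setting of Theorem \ref{thm2}.

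\emph{Random holes.} Take the closed balls of radius $\e^3R_i$ centered at the points $\e z_i\in\Omega$. Here $\{z_i\}$ is a Poisson process and the $R_i$ are independent, identically distributed marks with finite mean. The balls may overlap. By the law of large numbers, the criterion holds almost surely.

\emph{Fibre nets.} Take the closed $\exp(-\e^{-2})$-neighborhood of the edges of the lattice $\e\mathbb Z^3$. Each thickened edge has capacity at most $C\e/\log(\e\exp(\e^{-2}))\le C\e^3$. The criterion holds, although the solid part is a connected net.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\subsection{Uniform bounds and localization}

Put $\gamma_0:=\min\{\gamma,4\}$. Fix $\sigma>0$ such that
$$
4\sigma\le1-\frac3{\gamma_0},\qquad\theta:=\frac{\gamma\sigma}3\le\frac14,
$$
and define
$$
q_0:=\frac3\sigma=\frac\gamma\theta\ge48,\qquad\frac1{p_0}:=\frac1{\gamma_0}+\frac16<\frac12 .
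$$
Write $\mm_\e=\vr_\e\uu_\e$ and $\SSS_\e=\SSS(\nabla\uu_\e)$. The energy inequality and Gronwall's lemma give the uniform bounds
\begin{equation}\label{bounds}
\begin{gathered}
\vr_\e\in L^\infty L^\gamma,\qquad\uu_\e\in L^2H_0^1,\qquad\mm_\e\in L^\infty L^{3/2}\cap L^2L^{p_0},\\
\vr_\e|\uu_\e|^2\in L^\infty L^1\cap L^1L^{3/2}\subset L^{4/3}L^{4/3}.
\end{gathered}
\end{equation}
Along a subsequence, $\vr_\e\to\vr$ in $C_{\rm weak}([0,T];L^\gamma)$ and $\uu_\e\rightharpoonup\uu$. Since $L^\gamma(\Omega)$ embeds compactly in $H^{-1}$, we get $\mm_\e\rightharpoonup\mm:=\vr\uu$. Hence the limit satisfies the continuity equation.

For $k\in\mathbb N$, let $b_k\in C^1$ satisfy $b_k(t)\le t$, with equality on $[0,k]$, and let it be strictly increasing on $[0,2k]$ and constant afterwards. We may assume that $\vr_\e\dive\uu_\e$, $b_k(\vr_\e)$ and $b_k(\vr_\e)\dive\uu_\e$ converge weakly. Their limits are denoted by bars.

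Until Section \ref{sec:end} we work in a fixed ball $B$ of radius $R\le1$ with $\overline{5B}\subset\Omega$. We put $K:=K_\e\cap\overline{3B}$. We shall use a large parameter $M$. The constants $C$ may depend on $B$, but not on $M$.

We begin by replacing the holes with two measures. The first has a short range, and the second has a small mass.

\begin{lemma}\label{lem:meas}
There are numbers $\ell=\ell_\e\to0$ with the following property. Put
$$
\ell_1=\ell,\qquad\ell_2=R,\qquad Y_j(x)=e^{-|x|/\ell_j}/|x| .
$$
For small $\e$ and all $M\ge1$ there are nonnegative $\lambda_1,\lambda_2\in C_c^\infty(4B)$, viewed as measures, such that $\max_jY_j*\lambda_j\ge2$ on $K$ and
\begin{gather}
\lambda_1(\R^3)\le C_*(\nu(5B)+\ell),\qquad\lambda_2(\R^3)\le C/M,\label{mass}\\
\lambda_j(B(x,r))\le CMr\qquad\text{for all }x\in\R^3,\ r\ge\ell_j .\label{frost}
\end{gather}
\end{lemma}

\begin{proof}
We use the following fact. For a compact set $E$, an open set $O\supset E$ and $t>0$, there is $0\le\lambda\in C_c^\infty(O)$ with $|x|^{-1}*\lambda\ge1$ on $E$ and mass at most $\capa(E)+t$. To see it, mollify the equilibrium measure of a small neighborhood of $E$.

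For $\ell\le R/10$, consider the closed cubes $Q$ of a grid of mesh $\ell$ that meet $\overline{3B}$. Apply ($\Gamma2$) to a function $0\le z\le1$ that equals $1$ on $Q$ and is supported in $2Q$. Then $z-z_\e$ can be approximated by competitors for $\capa(K_\e\cap Q)$, so $\limsup_\e\capa(K_\e\cap Q)\le\nu(2Q)$. If $\ell_\e\to0$ slowly enough, we thus have
$$
\capa(K_\e\cap Q)\le\nu(2Q)+\ell^4\qquad\text{for all }Q .
$$

Call a cube $Q$ with center $x_Q$ \emph{good} if $\nu(B(x_Q,r)\cap5B)\le Mr$ for all $r\ge\ell$. For each good cube choose $\lambda_Q\in C_c^\infty(2Q)$, of mass at most $C_*(\nu(2Q)+\ell^4)$, whose Newtonian potential is at least $2e^3$ on $K_\e\cap Q$. Then $Y_1*\lambda_Q\ge2$ on that set. Let $\lambda_1$ be the sum of the $\lambda_Q$. The cubes $2Q$ have bounded overlap and their number is at most $C_*\ell^{-3}$. This gives \eqref{mass} for $\lambda_1$. It also gives \eqref{frost}, after recentering the ball at a good cube whose double it meets.

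Each remaining cube lies in a ball $B(x_Q,r_Q)$ with $\nu(B(x_Q,r_Q)\cap5B)>Mr_Q$. By Vitali's covering lemma, the union of these cubes has capacity at most $C_*\nu(5B)/M$. Since $Y_2(x)\ge e^{-8}/|x|$ for $|x|\le8R$, the fact recalled above provides $\lambda_2$.
\end{proof}

From now on $M_0\le M\le\ell^{-\sigma}$, where $M_0$ is large and fixed.

\subsection{Superposition of tubes}

\begin{lemma}\label{lem:av}
Let $|c(\om)|\le1$, $\phi_\om\in H^{1/2}(\om^\perp)$ and $\beta_\om\in C_c^\infty(\R)$ depend measurably on $\om$, with $|\hat\beta_\om|\le b_0$. Then
$$
\XX(x):=\av{c(\om)\,\beta_\om(\om\cdot x)\,\phi_\om(\pi_\om x)}
$$
satisfies
$$
\|\nabla\XX\|^2_{L^2(\R^3)}\le C_*\|b_0\|_{L^1}\av{\|b_0\|_{L^1}\|\phi_\om\|^2_{\dot H^{1/2}}+\|t\,b_0(t)\|_{L^1}\|\phi_\om\|^2_{L^2}} .
$$
\end{lemma}

\begin{proof}
We have $\hat\XX(\xi)=\av{c(\om)\hat\beta_\om(\xi\cdot\om)\hat\phi_\om(\pi_\om\xi)}$, and
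$$
\av{b_0(\xi\cdot\om)}=\frac12\int_{-1}^1b_0(|\xi|t)\dd t\le\frac{\|b_0\|_{L^1}}{2|\xi|}.
$$
By the Cauchy--Schwarz inequality,
$$
|\xi|^2|\hat\XX(\xi)|^2\le\frac12\|b_0\|_{L^1}\av{(|\xi\cdot\om|+|\pi_\om\xi|)\,b_0(\xi\cdot\om)\,|\hat\phi_\om(\pi_\om\xi)|^2}.
$$
Integrate in $\xi$, using the coordinates $(\xi\cdot\om,\pi_\om\xi)$ for each $\om$.
\end{proof}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Define
$$
P_{j,\om}(x):=\int Y_j(\pi_\om(x-y))\dd\lambda_j(y),\qquad w_\om:=\chi(P_{1,\om})\,\chi(P_{2,\om}).
$$
These functions are smooth in $x$ and constant in the direction $\om$, so we also view them as functions on $\om^\perp$. Projection decreases distances, hence $P_{j,\om}\ge Y_j*\lambda_j$. Therefore all the $w_\om$ vanish on one neighborhood of $K$.

\begin{lemma}\label{lem:w}
For every $\om$,
\begin{equation}\label{wglob}
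\|1-w_\om\|^2_{\dot H^{1/2}(\om^\perp)}+R^{-1}\|1-w_\om\|^2_{L^2(\om^\perp)}\le C_*(\lambda_1+\lambda_2)(\R^3).
\end{equation}
Let $x_1\in\R^3$ and $s>0$, and let $\eta_\om$ be functions on $\om^\perp$ with $|\eta_\om|+s|\nabla\eta_\om|\le C$. If $\eta_\om$ is supported in the disc of radius $2s$ about $\pi_\om x_1$, then
\begin{equation}\label{wloc}
\av{\|\eta_\om w_\om\|^2_{\dot H^{1/2}}}\le CMs .
\end{equation}
Without the support condition, if $|c|\le C$ and $|\beta_\om^{(k)}|\le Cs^{-k}$ for $0\le k\le3$, then
\begin{equation}\label{Xloc}
\big\|\nabla\av{c(\om)\beta_\om(\om\cdot x)\eta_\om(\pi_\om x)w_\om}\big\|^2_{L^2(B(x_1,s))}\le CMs .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_j(x):=\int Y_j(x-\pi_\om y)\dd\lambda_j(y)$ for $x\in\R^3$. This function is Lipschitz, decays exponentially, and coincides with $P_{j,\om}$ on $\om^\perp$. It satisfies
$$
(-\Delta+\ell_j^{-2})Z_j\ge0,\qquad\int Z_j=4\pi\ell_j^2\lambda_j(\R^3).
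$$
Testing with $\zeta^2(1-Z_j)_+$, $\zeta\in C_c^\infty$, gives
\begin{equation}\label{cacc}
\int_{\{Z_j<1\}}\zeta^2|\nabla Z_j|^2\le2\int_{\{Z_j<1\}}|\zeta||\nabla\zeta||\nabla Z_j|+\ell_j^{-2}\int\zeta^2\min\{Z_j,1\}.
\end{equation}
Put $\tilde w:=\chi(Z_1)\chi(Z_2)$, so that $w_\om$ is the trace of $\tilde w$ on $\om^\perp$. Let $\zeta\to1$ in \eqref{cacc}, and use $(1-\tilde w)^2\le2Z_1+2Z_2$ and $\ell_j\le R$. We obtain
$$
\int|\nabla\tilde w|^2+R^{-2}(1-\tilde w)^2\le C_*(\lambda_1+\lambda_2)(\R^3).
$$
The trace theorem gives \eqref{wglob}.

Next, take for $\zeta$ a cut-off of the ball $B_\om:=B(\pi_\om x_1,4s)$. By \eqref{cacc} and Young's inequality,
$$
\int_{B_\om\cap\{Z_j<1\}}|\nabla Z_j|^2\le Cs+C\ell_j^{-2}\int_{2B_\om}\min\{Z_j,1\}.
$$
If $s\le\ell_j$, the last term is at most $Cs$. If $s\ge\ell_j$, the exponential decay of $Y_j$ bounds it by
$$
C\int\big(1+|\pi_\om(y-x_1)|/s\big)^{-3}\dd\lambda_j(y).
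$$
The mean value of this integral over $\om$ is at most $C\int\min\{1,s^2|y-x_1|^{-2}\}\dd\lambda_j(y)$, which is at most $CMs$ by \eqref{frost}. Hence $\av{\int_{B_\om}|\nabla\tilde w|^2}\le CMs$. Extend $\eta_\om$ to a cut-off supported in $B_\om$ and apply the trace theorem. This proves \eqref{wloc}.

For \eqref{Xloc}, multiply $\beta_\om$ and $\eta_\om$ by cut-offs at scale $s$ that do not change the field on $B(x_1,s)$. Then apply Lemma \ref{lem:av} with $b_0(t)=Cs(1+s|t|)^{-3}$, together with \eqref{wloc}.
\end{proof}

\subsection{A divergence free cut-off}

Define
$$
A:=3\av{\om\otimes\om\,w_\om},\qquad a:=\av{w_\om}.
$$
The matrix $A$ is smooth and symmetric, satisfies $0\le A\le\I$, and vanishes near $K$. Since $\om\cdot\nabla w_\om=0$, we have $\dive A=0$.

In polar coordinates one finds
$$
\av{Y_j(\pi_\om x)}\le C_*k_j(x),\qquad k_j(x):=\frac{\ell_j}{|x|(\ell_j+|x|)} .
$$
Put $\Phi:=k_1*\lambda_1+k_2*\lambda_2$. As $1-w_\om\le2P_{1,\om}+2P_{2,\om}$, we get
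\begin{equation}\label{Apoint}
|A|\le3a,\qquad|\I-A|\le3(1-a)\le C\Phi .
\end{equation}
Moreover $\|k_1*\lambda_1\|_{L^1(B)}\le C\ell$ and $\|\Phi\|_{L^1(B)}\le C/M$.

We now apply Lemma \ref{lem:av} to $\I-A=3\av{\om\otimes\om\,(1-w_\om)}$, with $\beta_\om$ a cut-off at scale $R$. Using \eqref{wglob}, and also \eqref{Xloc}, we obtain
\begin{equation}\label{Agrad}
\|\nabla A\|^2_{L^2(B)}\le C_*\big(\nu(5B)+\ell+C/M\big),\qquad\|\nabla A\|^2_{L^2(B(x,s))}\le CMs .
\end{equation}

Let $A^\circ$ be the matrix built in the same way from $\lambda_2$ alone, and put $A':=A-A^\circ$. The measure $\lambda_2$ satisfies \eqref{frost} with $M$ replaced by $1$. Therefore
\begin{equation}\label{Asplit}
\|\nabla A^\circ\|^2_{L^2(B\cap B(x,s))}\le C\min\{s,1/M\},\qquad\|A'\|_{L^1(B)}\le C\ell .
\end{equation}

For $\vp\in C_c^\infty([0,T)\times B;\R^3)$, the field $A\vp$ is an admissible test function in $\Omega_\e$. Because $\dive A=0$, the pressure does not meet $\nabla A$, and we obtain
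\begin{multline}\label{corr}
\int_0^T\!\!\int\Big(A\mm_\e\cdot\partial_t\vp+A\big(\mm_\e\otimes\uu_\e+\vr_\e^\gamma\I-\SSS_\e\big):\nabla\vp+\vr_\e A\ff\cdot\vp\Big)\\
+\int A\mm_{0,\e}\cdot\vp(0)=\int_0^T\!\!\int(\FF_\e-\NN_\e)\cdot\vp ,
\end{multline}
where
$$
\FF_\e:=\SSS_\e\nabla A,\qquad\NN_\e:=(\mm_\e\otimes\uu_\e)\nabla A .
$$
By \eqref{Agrad}, $\FF_\e$ is bounded in $L^2L^1(B)$, uniformly in $M$.

\subsection{The convective term}

Let $1\le\kappa\le2-3/\gamma_0$ and $\Gamma\in L^2(\R^3)$. Apply Remark \ref{rem:known}({\bf iv}) to $V=\vr_\e|\Gamma|^\kappa$, with $1/q=1/\gamma_0+\kappa/2\in[3/4,1)$. H\"older's inequality and \eqref{bounds} give, for $\vv\in L^2H^1$,
\begin{equation}\label{FP}
\int_0^T\!\!\int\vr_\e|\vv|^2|\Gamma|^\kappa\le C\|\nabla\vv\|^2_{L^2L^2}\,\sup_{x,s}s^{2-\frac3{\gamma_0}-\frac{3\kappa}2}\|\Gamma\|^\kappa_{L^2(B(x,s))}.
\end{equation}
For $\kappa=1$ the power of $s$ is $\frac12-\frac3{\gamma_0}\in(-\frac12,0)$. For $\kappa=2-3/\gamma_0$ it is $-\kappa/2$. In view of \eqref{Agrad} and \eqref{Asplit}, for $\Gamma=1_B\nabla A$ or $\Gamma=1_B\nabla A'$ the supremum is bounded in both cases by a constant $C(M)$.

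Let $\mathcal K$ be the set of vector fields in the unit ball of $C^{1/14}([0,T]\times\overline B)$ that vanish on $[0,T]\times\partial B$.

\begin{lemma}\label{lem:conv}
We have $\mm_\e\to\mm$ in $L^2H^{-1}(B)$, and $\mm_\e\otimes\uu_\e\rightharpoonup\vr\uu\otimes\uu$ in $L^{4/3}((0,T)\times B)$. Moreover, one can choose $M=M_\e\to\infty$, with $M_\e\le\ell_\e^{-\sigma}$, such that
\begin{equation}\label{Nsmall}
\sup_{\vp\in\mathcal K}\Big|\int_0^T\!\!\int_B\NN_\e\cdot\vp\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$. By \eqref{corr} and \eqref{FP}, $\partial_t(A\mm_\e)$ is bounded in $L^1H^{-3}(B)$. The space $L^{3/2}(B)$ embeds compactly in $H^{-1}(B)$, so $A\mm_\e$ is precompact in $L^2H^{-1}(B)$ by the Aubin--Lions--Simon lemma \cite{Sim}. Also
$$
\|(\I-A)\mm_\e\|_{L^\infty L^{6/5}(B)}\le C\|\I-A\|_{L^6(B)}\le CM^{-1/6}.
$$
Since $M$ is arbitrary, $\mm_\e$ is precompact in $L^2H^{-1}(B)$. This proves the first two claims.

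Keep $M$ fixed, and split $\NN_\e=\NN^\circ_\e+\NN'_\e$ according to $A=A^\circ+A'$. By \eqref{Asplit} and \eqref{FP}, $\|\NN^\circ_\e\|_{L^1}\le CM^{-4\sigma}$ and $\|\NN_\e'\|_{L^1}\le C(M)$. We claim that $\NN'_\e\to0$ against every smooth $\vp$ supported in $[0,T]\times B$.

Let $\bar\uu$ be a smooth approximation of $\uu$ in $L^2H_0^1(\Omega)$. Then
$$
\NN'_\e\cdot\vp=\sum_{i,k}(\mm_\e\cdot\nabla A'_{ik})\,\bar u_i\vp_k+\sum_{i,k}(\mm_\e\cdot\nabla A'_{ik})\,(\uu_\e-\bar\uu)_i\,\vp_k .
$$
Test the continuity equation with $A'_{ik}\bar u_i\vp_k$. Since $A'$ does not depend on time, this shows that the integral of the first sum is bounded by $C(\bar\uu,\vp)\|A'\|_{L^3(B)}$. It tends to zero by \eqref{Asplit}.

The integral of the second sum is at most $C(M,\vp)J_\e^{1/2}$, where $J_\e:=\int_0^T\!\int_B\vr_\e|\uu_\e-\bar\uu|^2|\nabla A'|$. With $\kappa=2-3/\gamma_0>1$, H\"older's inequality and \eqref{FP} give
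$$
J_\e\le C(M)\Big(\int_0^T\!\!\int_B\vr_\e|\uu_\e-\bar\uu|^2\Big)^{1-1/\kappa}.
$$
The last integral tends to $\int_0^T\!\int_B\vr|\uu-\bar\uu|^2\le C\|\uu-\bar\uu\|^2_{L^2H^1}$, which is arbitrarily small. The claim follows.

The set $\mathcal K$ is compact for uniform convergence, and its elements are uniform limits of such functions $\vp$. Hence, for fixed $M$, the upper limit of the left side of \eqref{Nsmall} is at most $CM^{-4\sigma}$. A diagonal choice of $M_\e$ finishes the proof.
\end{proof}

From now on $M=M_\e$. Then $A\to\I$ in $L^q(B)$ for all $q<\infty$, and $\nabla A\rightharpoonup0$ in $L^2(B)$.

\subsection{The pressure near the holes}

The following estimate holds up to the holes, whatever their geometry.

\begin{lemma}\label{lem:static}
For $y\in\overline B$ and $0<r\le R/10$,
$$
\int_0^T\!\!\int_{B(y,r)}a\,\vr_\e^\gamma\le CM^{1/2}r^{1+3\sigma}.
$$
\end{lemma}

\begin{proof}
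Choose smooth functions as follows:
\begin{itemize}
\item $\beta_1$ is odd and nondecreasing, with $\beta_1(t)=t/2$ on $[-1,1]$ and $\beta_1=1$ on $[2,\infty)$;
\item $\beta_2$ is even, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$;
\item $\eta\ge0$ is equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}
Put $\beta(t):=\beta_1(t/r)\beta_2(t/R)$ and
$$
\XX(x):=\av{\om\,\beta(\om\cdot(x-y))\,\eta(|\pi_\om(x-y)|/r)\,w_\om(x)} .
$$
This field is smooth, supported in $3B$, and vanishes near $K$. The last two factors are constant in the direction $\om$, so the divergence acts only on $\beta$.

The directions with $|\pi_\om(x-y)|\le2r$ have measure at most $C_*r^2|x-y|^{-2}$. Also $\beta'(t)\ge0$ for $|t|\le R/2$, while $|\beta'(t)|\le C$ for $|t|\ge R/2$. Therefore
\begin{equation}\label{divX}
\dive\XX\ge\frac a{2r}\,1_{B(y,r)}-Cr^2,\qquad\|\XX\|_{L^3}\le Cr .
\end{equation}

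We have $|\hat\beta(t)|\le C\min\{1,|t|^{-1}(1+r|t|)^{-3}\}$. With $L:=\log(R/r)$, Lemma \ref{lem:av} and \eqref{wloc} give
$$
\|\nabla\XX\|_{L^2(\R^3)}^2\le CMrL^2 .
$$
For $s\le r$, \eqref{Xloc} gives $\|\nabla\XX\|^2_{L^2(B(x,s))}\le CMs$. We use the first bound for $s\ge r$ and the second for $s\le r$ in \eqref{FP}, and obtain
$$
\int_0^T\!\!\int\vr_\e|\uu_\e|^2|\nabla\XX|\le CM^{1/2}L\,r^{1-3/\gamma_0}.
$$

Now test the momentum equation with $\vartheta(t)\XX$, where $\vartheta\in C_c^\infty(0,T)$ increases to $1$ and $\int|\vartheta'|\le2$. By \eqref{divX} and \eqref{bounds},
$$
\frac1{2r}\int_0^T\!\!\int_{B(y,r)}a\,\vr_\e^\gamma\le Cr+CM^{1/2}L\big(r^{1/2}+r^{1-3/\gamma_0}\big)\le CM^{1/2}r^{3\sigma}.\qedhere
$$
\end{proof}

Summing over dyadic radii, we find
$$
\int_0^T\!\!\int_Ba\,\vr_\e^\gamma\,|x-y|^{-1-2\sigma}\dd x\dd t\le CM^{1/2}\qquad\text{for all }y\in\R^3 .
$$
Define
$$
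H(x):=\sum_{j=1}^2\ell_j^\sigma\int\frac{\dd\lambda_j(y)}{|x-y|^{1+2\sigma}},\qquad\delta:=M^{-1/4},\qquad W:=\chi(\Phi/\delta).
$$
Since $\ell^\sigma\le1/M$, \eqref{mass} gives $\sum_j\ell_j^\sigma\lambda_j(\R^3)\le C/M$. Hence
\begin{equation}\label{H}
\int_0^T\!\!\int_Ba\,\vr_\e^\gamma H\le C\delta^2 .
\end{equation}

The kernels $k_j$ satisfy
\begin{equation}\label{kernel}
k_j(x)+|x||\nabla k_j(x)|\le C_*\ell_j^\sigma|x|^{-1-\sigma}.
\end{equation}
In particular $\Phi\le CH$ on $B$. Define $q_1$ by $1/q_1=1-1/\gamma_0-1/q_0$. Our choice of $\sigma$ gives $(2+\sigma)q_1<3$. So \eqref{kernel} and the bound $\|\Phi\|_{L^1(B)}\le C/M$ yield
\begin{equation}\label{Wsmall}
\|1-W\|_{L^1(B)}+\|\nabla W\|_{L^{q_1}(B)}\le\frac C{\delta M}\to0 .
\end{equation}

On the support of $W$, \eqref{Apoint} gives $|A-\I|\le C\delta$ and $a\ge1/2$. Thus $W$ vanishes near $K$, and
$$
|A-W^\gamma\I|\le(1-W^\gamma)|A|+W^\gamma|A-\I|\le Ca\Phi/\delta .
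$$
By \eqref{H},
\begin{equation}\label{pA}
\|\vr_\e^\gamma A-(W\vr_\e)^\gamma\I\|_{L^1((0,T)\times B)}\le C\delta\to0 .
\end{equation}

This $L^1$ bound is not sufficient for Lions' test functions, whose gradients are unbounded. For these we use a pointwise estimate.

\begin{lemma}\label{lem:comm}
Let $\zeta:\R^3\to[0,1]$ be smooth and Lipschitz, let $V=\zeta W$, and let $h\in L^{q_0}(\R^3)$ be supported in $B$. Then, a.e. in $B$,
$$
\big|A:\RR(V^\gamma h)-V^\gamma h\big|\le C\delta\,V^\gamma|\RR h|+Ca\big(\delta^{-1}H+\|\nabla\zeta\|_{L^\infty}^\sigma\big)\|h\|_{L^{q_0}} .
$$
\end{lemma}

\begin{proof}
Since $\RR h$ has trace $h$,
$$
A:\RR(V^\gamma h)-V^\gamma h=V^\gamma(A-\I):\RR h+A:[\RR,V^\gamma]h .
$$
The first term is bounded by $C\delta V^\gamma|\RR h|$. In the second we use $|A|\le3a$ and
$$
|[\RR,V^\gamma]h(x)|\le C\|h\|_{L^{q_0}}\Big\|\frac{V^\gamma(x)-V^\gamma(y)}{|x-y|^3}\Big\|_{L^{q_0'}_y}.
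$$
Now
$$
|V^\gamma(x)-V^\gamma(y)|\le C\delta^{-1}|\Phi(x)-\Phi(y)|+C\min\{1,\|\nabla\zeta\|_{L^\infty}|x-y|\}.
$$
By scaling, the last term contributes $C\|\nabla\zeta\|_{L^\infty}^{3/q_0}$, and $3/q_0=\sigma$. For the other term, Minkowski's inequality reduces the matter to
$$
\Big\|\frac{k_j(x)-k_j(y)}{|x-y|^3}\Big\|_{L_y^{q_0'}}\le C\ell_j^\sigma|x|^{-1-\sigma-3/q_0}=C\ell_j^\sigma|x|^{-1-2\sigma}.
$$
This follows from \eqref{kernel}. Use the gradient bound where $|x-y|\le|x|/2$, and the bound on $k_j$ elsewhere. The integrals converge because $1<q_0'<3/2$.
\end{proof}

\subsection{Improved integrability of the pressure}

We use test functions $\vp=\vartheta(t)\zeta_1(x)\psi_\e$ in \eqref{corr}, where $\vartheta\in C_c^\infty(0,T)$ and $\zeta_1\in C_c^\infty(B)$ take values in $[0,1]$, and
$$
\psi_\e:=\nabla\Delta^{-1}g_\e,\qquad g_\e:=V_\e\,b(\vr_\e).
$$
Here $b(\vr)=\vr^\theta$ or $b=b_k$. The weight $V_\e$ is $(\zeta W)^{\gamma+\theta}$ or $\zeta W^\gamma$, with $\zeta\in C_c^\infty(B;[0,1])$. By Remark \ref{rem:known}({\bf ii}),
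\begin{equation}\label{geq}
\partial_tg_\e+\dive(g_\e\uu_\e)=h_\e:=b(\vr_\e)\,\uu_\e\cdot\nabla V_\e+V_\e\big(b(\vr_\e)-\vr_\e b'(\vr_\e)\big)\dive\uu_\e .
\end{equation}

The functions $b(\vr_\e)$ are bounded in $L^\infty L^{q_0}$. By \eqref{Wsmall}, $h_\e$ is bounded in $L^2L^{r_1}$, where
$$
\frac1{r_1}=\frac1{q_0}+\frac16+\frac1{q_1}=\frac1{p_0'}+\frac13<1 .
$$
The Calder\'on--Zygmund and Sobolev inequalities now give
\begin{equation}\label{psi}
\|\psi_\e\|_{L^\infty W^{1,q_0}(B)}+\|\partial_t\psi_\e\|_{L^2L^{p_0'}(B)}\le C .
\end{equation}
Interpolating between $C^{1/2}(\overline B)$ and $L^1(B)$, we see that $\psi_\e$ is bounded in $C^{1/14}([0,T]\times\overline B)$. Hence \eqref{Nsmall} applies to $\vp$.

The field $A\vp$ has compact support in $(0,T)\times\Omega_\e$. On this support $\vr_\e^\gamma\in L^{q_0'}$, by Remark \ref{rem:known}({\bf i}). Together with \eqref{bounds} and \eqref{psi}, this justifies the use of $\vp$ by mollification.

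\begin{lemma}\label{lem:high}
The sequence $W\vr_\e$ is bounded in $L^{\gamma+\theta}_{\rm loc}((0,T)\times B)$.
\end{lemma}

\begin{proof}
Put $V=\zeta W$ and $\hat\vr_\e=V\vr_\e$. Take $g_\e=V^\gamma\hat\vr_\e^{\,\theta}$, and $\zeta_1=1$ on the support of $\zeta$. By \eqref{bounds}, \eqref{Nsmall}, \eqref{psi} and the bound on $\FF_\e$, all terms of \eqref{corr} other than $\int_0^T\!\int\vartheta\zeta_1\vr_\e^\gamma A:\RR g_\e$ are bounded. So this term is bounded too.

Apply Lemma \ref{lem:comm} with $h=\hat\vr_\e^{\,\theta}$, and then \eqref{H}:
$$
\int_0^T\!\vartheta\int\hat\vr_\e^{\,\gamma+\theta}\le C+C\delta\int_0^T\!\vartheta\int\hat\vr_\e^{\,\gamma}\,|\RR\hat\vr_\e^{\,\theta}|\le C+C\delta\int_0^T\!\vartheta\int\hat\vr_\e^{\,\gamma+\theta}.
$$
The last step uses the boundedness of $\RR$ on $L^{1+\gamma/\theta}$. Since $V$ is supported away from the holes, the last integral is finite by Remark \ref{rem:known}({\bf i}). It can be absorbed because $\delta\to0$.
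\end{proof}

Along a further subsequence, $(W\vr_\e)^\gamma\rightharpoonup\bar p$ in $L_{\rm loc}^{1+\theta/\gamma}((0,T)\times B)$. Thanks to the $L^\infty L^1$ bound, the convergence also holds weakly in $L^1((0,T)\times B')$ for $B'\Subset B$. We may also assume that $\FF_\e$ converges weakly-$*$ to a measure $\FF$. By \eqref{pA} and Lemma \ref{lem:conv}, the limit of \eqref{corr} is
\begin{equation}\label{limbar}
\int_0^T\!\!\int\Big(\mm\cdot\partial_t\vp+\big(\mm\otimes\uu+\bar p\,\I-\SSS(\nabla\uu)\big):\nabla\vp+\vr\ff\cdot\vp\Big)+\int\mm_0\cdot\vp(0)=\int\vp\cdot\!\dd\FF .
\end{equation}

\subsection{The effective viscous flux}

\begin{lemma}\label{lem:flux}
For every $k$ we have $\overline{b_k(\vr)\dive\uu}\ge\overline{b_k(\vr)}\dive\uu$ a.e. in $(0,T)\times B$.
\end{lemma}

\begin{proof}
Write $b=b_k$ and $\bar b=\overline{b(\vr)}$. Take $g_\e=\zeta W^\gamma b(\vr_\e)$ and $\zeta_1=\zeta$. Then $g_\e\rightharpoonup g:=\zeta\bar b$. By the H\"older bound, $\psi_\e\to\psi:=\nabla\Delta^{-1}g$ uniformly on $[0,T]\times\overline B$. Hence $g_\e(t)\rightharpoonup g(t)$ in every $L^q$ for all $t$, and $g_\e\to g$ in $L^2H^{-1}$.

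The part of $h_\e$ that contains $\nabla W$ tends to zero in $L^2L^{r_1}$. The rest converges weakly in $L^2L^2$ to some $h$, along a subsequence. So \eqref{geq} holds for $g,\uu,h$.

We test \eqref{corr} with $\vartheta\zeta\psi_\e$ and \eqref{limbar} with $\vartheta\zeta\psi$, and compare the terms. Recall that
$$
\partial_t\psi_\e=\nabla\Delta^{-1}\big(h_\e-\dive(g_\e\uu_\e)\big).
$$
The fields $\nabla\psi_\e$ are bounded in $L^\infty L^q$ for all $q<\infty$, and $\nabla\Delta^{-1}\dive(g_\e\uu_\e)$ is bounded in $L^2L^6$. As $A\to\I$ in all $L^q(B)$, we may replace $A$ by $\I$ on the left side of \eqref{corr}, except in the pressure term.

\emph{Terms in which $\psi_\e$ is not differentiated.} They converge to their counterparts, because $\psi_\e$ converges uniformly. This includes the term with $\FF_\e$ and, by \eqref{pA}, the pressure term containing $\nabla\zeta$. The term with $\NN_\e$ tends to zero by \eqref{Nsmall}.

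\emph{The term $\vartheta\zeta\mm_\e\cdot\nabla\Delta^{-1}h_\e$.} The part containing $\nabla W$ tends to zero. The rest converges, since $\mm_\e\to\mm$ strongly in $L^2H^{-1}(B)$.

\emph{The remaining inertial terms.} They combine into
$$
\int_0^T\!\vartheta\int\uu_\e\cdot\big((\RR g_\e)\zeta\mm_\e-g_\e\nabla\Delta^{-1}\dive(\zeta\mm_\e)\big).
$$
Along a subsequence, $\zeta\mm_\e(t)\rightharpoonup\zeta\mm(t)$ in $L^{3/2}$ for a.e. $t$. By Remark \ref{rem:known}({\bf iii}), the bracket converges weakly in $L^{4/3}$ for a.e. $t$. It is bounded in $L^\infty L^{4/3}$, so it converges strongly in $L^2H^{-1}(\Omega)$. Hence the integral converges to its counterpart.

\emph{The viscous term.} Let $\mu_*:=\frac43\mu+\mu_b$. We have $\sum_{i,j}\RR_{ij}\SSS_{ij}(\nabla\vv)=\mu_*\dive\vv$. Taking $\vv=\zeta\uu_\e$, we get
$$
\int\zeta\,\SSS_\e:\RR g_\e=\mu_*\int\zeta g_\e\dive\uu_\e+\int g_\e\,\mathcal L\uu_\e ,
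$$
where $\mathcal L$ is a fixed bounded operator on $H^1$. The last term converges, since $g_\e\to g$ in $L^2H^{-1}$.

\emph{The pressure term.} Apply Lemma \ref{lem:comm} with $V=W$ and $h=\zeta b(\vr_\e)$. By Lemma \ref{lem:high} and \eqref{H},
$$
\int_0^T\!\!\int\vartheta\zeta\vr_\e^\gamma A:\RR g_\e=\int_0^T\!\!\int\vartheta\zeta^2(W\vr_\e)^\gamma b(\vr_\e)+O(\delta).
$$

Subtracting the two identities, we conclude that
\begin{equation}\label{flux}
\lim_{\e\to0}\int_0^T\!\!\int\vartheta\zeta^2(W\vr_\e)^\gamma b(\vr_\e)-\int_0^T\!\!\int\vartheta\zeta^2\,\bar p\,\bar b
=\mu_*\int_0^T\!\!\int\vartheta\zeta^2\big(\overline{b(\vr)\dive\uu}-\bar b\dive\uu\big).
\end{equation}
Define $z(t,x)\in[0,2k]$ by $b(z)=\bar b$. By monotonicity,
$$
W^\gamma(\vr_\e^\gamma-z^\gamma)\big(b(\vr_\e)-\bar b\big)\ge0 .
$$
Multiply by $\vartheta\zeta^2$, integrate, and let $\e\to0$. This shows that the left side of \eqref{flux} is nonnegative, and the lemma follows.
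\end{proof}

\subsection{End of the proof}\label{sec:end}

\subsubsection{Strong convergence of the density}

The conclusion of Lemma \ref{lem:flux} involves only limits that were fixed before $B$ was chosen. It therefore holds a.e. in $(0,T)\times\Omega$. Since $\|b_k(\vr_\e)-\vr_\e\|_{L^\infty L^2}\le Ck^{1-\gamma/2}$, we may let $k\to\infty$ and obtain $\overline{\vr\dive\uu}\ge\vr\dive\uu$.

Apply Remark \ref{rem:known}({\bf ii}) with $b(\vr)=\vr\log\vr$, both to $\vr_\e$ and to $\vr$. With \eqref{data}, this gives for every $\tau$
$$
\lim_{\e\to0}\int_\Omega(\vr_\e\log\vr_\e)(\tau)-\int_\Omega(\vr\log\vr)(\tau)=\int_0^\tau\!\!\int_\Omega\big(\vr\dive\uu-\overline{\vr\dive\uu}\big)\le0 .
$$
By strict convexity, $\vr_\e(\tau)\to\vr(\tau)$ in $L^1(\Omega)$. The asserted strong convergence follows from \eqref{bounds}. In every ball $B$ we then have $W\vr_\e\to\vr$ in measure, so $\bar p=\vr^\gamma$. The left side of \eqref{limbar} is thus $\mathcal M(\vp)$.

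\subsubsection{Structure of the force}

For $\tau\in(0,T]$ put
$$
\mathcal D(\tau):=\liminf_{\e\to0}\int_0^\tau\!\!\int_\Omega|\nabla(\uu_\e-\uu)|^2 .
$$
Since $\nabla A\rightharpoonup0$ in $L^2(B)$, the measure $\FF$ is also the limit of $\SSS(\nabla(\uu_\e-\uu))\nabla A$. By \eqref{Agrad}, if $\vp$ is supported in $[0,\tau)\times B$, then
\begin{equation}\label{Mloc}
|\mathcal M(\vp)|^2\le C_\mu\,\nu(5B)\int_0^\tau\sup_B|\vp|^2\dd t\ \limsup_{\e\to0}\int_0^\tau\!\!\int_B|\nabla(\uu_\e-\uu)|^2 .
\end{equation}
Here $C_\mu$ depends only on $\mu$ and $\mu_b$. The upper limit may be taken along any subsequence, because the whole argument applies to any subsequence.

Now let $\vp\in C_c^\infty([0,\tau)\times\Omega;\R^3)$. Split it by a partition of unity subordinate to finitely many balls $B_i$ of a small radius $R$, such that the balls $5B_i$ have bounded overlap. Choose a subsequence which realizes $\mathcal D(\tau)$ and along which the integrals over all the $B_i$ converge. Summing \eqref{Mloc} with the Cauchy--Schwarz inequality gives
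$$
|\mathcal M(\vp)|^2\le C_*C_\mu\,\mathcal D(\tau)\sum_i\nu(5B_i)\int_0^\tau\sup_{B_i}|\vp|^2\dd t .
$$
Letting $R\to0$, we get $|\mathcal M(\vp)|^2\le C_*C_\mu\mathcal D(\tau)\|\vp\|_\nu^2$. The Riesz representation theorem provides $\GG$ satisfying \eqref{limit}, and
\begin{equation}\label{GD}
\int_0^\tau\!\!\int|\GG|^2\dd\nu\dd t\le C_*C_\mu\,\mathcal D(\tau).
\end{equation}

\subsubsection{The energy inequality}

Let $\uu_\e^h(t)$ and $\uu^h(t)$ be the time averages over $(t,t+h)$. For each $t$ we have $\uu^h_\e(t)\in H^1_0(\Omega_\e)$ and $\uu_\e^h(t)\rightharpoonup\uu^h(t)$. By ($\Gamma1$), Fatou's lemma and Jensen's inequality,
$$
\int_0^{\tau-h}\!\!\int|\uu^h|^2\dd\nu\dd t\le\mathcal D(\tau).
$$
The functional $z\mapsto\int z^2\dd\nu$ is lower semicontinuous on $H_0^1(\Omega)$. Letting $h\to0$ gives
\begin{equation}\label{uD}
\int_0^\tau\!\!\int|\uu|^2\dd\nu\dd t\le\mathcal D(\tau).
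\end{equation}

For $\vv\in H_0^1$ we have $\int\SSS(\nabla\vv):\nabla\vv\ge\mu\int|\nabla\vv|^2$. Therefore
$$
\liminf_{\e\to0}\int_0^\tau\!\!\int\SSS_\e:\nabla\uu_\e\ge\int_0^\tau\!\!\int\SSS(\nabla\uu):\nabla\uu+\mu\,\mathcal D(\tau).
$$
By Lemma \ref{lem:conv}, we may assume that $\mm_\e(\tau)\rightharpoonup\mm(\tau)$ in $L^{3/2}(\Omega)$ for a.e. $\tau$. The energy is convex in $(\vr,\mm)$, so it is lower semicontinuous at these times. Passing to the limit in the energy inequality and using \eqref{data}, \eqref{GD} and \eqref{uD}, we obtain \eqref{energy}. This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

We use the relative energy method of Feireisl, Jin and Novotn\'y \cite{FJN}. Put
$$
\vv:=\uu-\UU,\qquad\Pi:=\vr^\gamma-\tilde\vr^\gamma-\gamma\tilde\vr^{\gamma-1}(\vr-\tilde\vr),\qquad
\mathcal E:=\int_\Omega\Big(\frac12\vr|\vv|^2+\frac\Pi{\gamma-1}\Big).
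$$
Since $\gamma\ge2$ and $\tilde\vr$ is bounded away from zero, $|\vr-\tilde\vr|^2\le C\Pi$.

The field $\UU$ is Lipschitz and vanishes on $\partial\Omega$. Cutting it off near $\partial\Omega$ keeps its gradient bounded, and $\GG\cdot\UU$ is integrable with respect to $\dd\nu\dd t$. So $\UU$ may be used as a test function in \eqref{limit}, by dominated convergence. We also test the continuity equation with $\frac12|\UU|^2-\frac\gamma{\gamma-1}\tilde\vr^{\gamma-1}$.

Combine these two identities with \eqref{energy} and with the equations for $(\tilde\vr,\UU)$. As $\mathcal E$ vanishes for the initial data, we obtain for a.e. $\tau$
\begin{multline*}
\mathcal E(\tau)+\int_0^\tau\!\!\int\SSS(\nabla\vv):\nabla\vv+c\int_0^\tau\!\!\int(|\uu|^2+|\GG|^2)\dd\nu\dd t\le\int_0^\tau\!\!\int\GG\cdot\UU\dd\nu\dd t\\
-\int_0^\tau\!\!\int\Big(\vr\,\vv\otimes\vv:\nabla\UU+\Pi\dive\UU+\frac{\vr-\tilde\vr}{\tilde\vr}\dive\SSS(\nabla\UU)\cdot\vv\Big).
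\end{multline*}
By the Poincar\'e and Young inequalities, the last line is at most $C\int_0^\tau\mathcal E+\frac\mu2\int_0^\tau\!\int|\nabla\vv|^2$. Let $\mathcal Q$ denote the left side of \eqref{upper}. Gronwall's lemma gives
\begin{equation}\label{Q}
\mathcal Q\le C\|\GG\|_\nu\|\UU\|_\nu .
\end{equation}

Since $\|\GG\|_\nu^2\le\mathcal Q$, we deduce $\|\GG\|_\nu\le C\|\UU\|_\nu$, and then \eqref{upper}. If $\GG=0$, then $\mathcal Q=0$. In that case $\uu=\UU$, and $\|\UU\|_\nu=\|\uu\|_\nu=0$.

Finally, if $H_0^1(\Omega)$ embeds in $L^2(\nu)$, then
$$
\|\UU\|_\nu^2\le2\|\uu\|_\nu^2+2\|\vv\|_\nu^2\le C\mathcal Q .
$$
Together with \eqref{Q}, this gives $\|\UU\|_\nu\le C\|\GG\|_\nu$, and \eqref{twosided} follows. \qed

\section{Proof of Proposition \ref{prop:cover}}\label{sec:cover}

Let $d_\e\to0$ be strictly larger than all the diameters. For each $i$, take an almost optimal function for $\capa(K_{\e,i})$, truncate it, and multiply it by a cut-off supported in $B(x_{\e,i},2d_\e)$. By the Sobolev and H\"older inequalities, we obtain a Lipschitz function $0\le\phi_{\e,i}\le1$, equal to $1$ near $K_{\e,i}$, with
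$$
\int|\nabla\phi_{\e,i}|^2+d_\e^{-2}\phi_{\e,i}^2\le C_*\capa(K_{\e,i})+t_{\e,i},\qquad\sum_it_{\e,i}\le\e .
$$
Then $\phi_\e:=\max_i\phi_{\e,i}$ is bounded in $H^1$ and tends to zero in $L^2$.

For $z\in C_c^\infty(\Omega)$, the functions $z(1-\phi_\e)$ belong to $H_0^1(\Omega_\e)$ and converge weakly to $z$. By ($\Gamma1$),
$$
\int z^2\dd\nu\le\limsup_{\e\to0}\int z^2|\nabla\phi_\e|^2\le\limsup_{\e\to0}\sum_i\int z^2|\nabla\phi_{\e,i}|^2 .
$$
The uniform continuity of $z$ gives the stated bound. \qed

\end{document}
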